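\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theorA}{Theorem~A}
\newtheorem*{propB}{Proposition~B}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\Prob{{\mathbf{P}}}
\def\Var{{\mathbf{Var}}}
\def\E{{\mathbf E}}

\title{The Gaussian variance of the $\ell_p^n$--norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a standard Gaussian vector in $\R^n$. Lytova and Tikhomirov (2017), completing
work of Paouris, Valettas and Zinn, determined $\Var\|G\|_p$ up to a universal constant factor
for every $p\in[1,\infty]$. We give a short proof of their theorem in the entire range of $p$.
The main step, which does not distinguish between values of $p$, shows that the variance is equivalent to
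$n\,\E\big((m^p+|g|^p)^{1/p}-m\big)^2$, where $m$ is the median of $\|G\|_p$ and $g$ is a single
standard Gaussian variable. It uses only the Efron--Stein inequality and log-concavity.
Talagrand's $L_1$--$L_2$ inequality, order statistics and negative moments are not needed.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G=(g_1,\dots,g_n)$ have independent standard Gaussian coordinates, and let $\|G\|_p$,
$1\leq p\leq\infty$, be its $\ell_p^n$--norm. The Gaussian Poincar\'e inequality gives
$\Var\|G\|_p\leq\max(1,n^{2/p-1})$, which is far from the truth when $p>2$.
Paouris, Valettas and Zinn \cite{PVZ} (with an appendix by Tikhomirov) found the correct order
for $p\leq c\log n$ and for $p\geq C\log n$, where $c,C>0$ are universal constants.
The remaining range, in which the variance passes from a negative power of $n$ to $1/\log n$,
was settled by Lytova and Tikhomirov \cite{LT}.

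Much of the interest in these estimates comes from the random version of Dvoretzky's theorem,
since a norm with a small normalized variance is almost Euclidean on a typical subspace of low dimension.
We refer to \cite{PVZ,LT,PV2} for this connection, and to \cite{PT} for recent results on random
sections of $\ell_p^n$ with logarithmic $p$. This note deals only with the variance.
Its purpose is to give a simple proof of the main result of \cite{LT}.
In the statement, $a\simeq b$ means that $a/b$ lies between two positive universal constants,
and $g$ is a standard Gaussian variable.

\begin{theorA}[Lytova--Tikhomirov \cite{LT}]
Let $n\geq n_0$, where $n_0$ is a sufficiently large universal constant.
Put $p_0:=\frac{2\log n}{\log(2e)}$, and define $\xi$ by $\Prob\{|g|>\xi\}=\frac1n$.
\begin{itemize}
\item If $1\leq p\leq p_0$, then
$$\Var\|G\|_p\simeq\frac{2^p}{p}\,n^{2/p-1}.$$
\item If $p_0\leq p\leq\xi^2$, then
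$$\Var\|G\|_p\simeq\frac{n\exp\big(-\frac{p}{2e}n^{2/p}\big)}
{\sqrt{\log n}\,\big(\sqrt{\log n}+p-p_0\big)}.$$
\item If $\xi^2\leq p\leq\infty$, then
$$\Var\|G\|_p\simeq\frac1{\log n}\Big(1-\frac{\xi^2-\xi}{p}\Big).$$
\end{itemize}
\end{theorA}

We derive the three formulas from one statement. It says that each coordinate contributes
to the variance as if the norm of the other coordinates were frozen at the median.

\begin{propB}
Let $n\geq1$ and $1\leq p<\infty$. Denote by $m$ the median of $\|G\|_p$, and set
$$V:=n\,\E\big((m^p+|g|^p)^{1/p}-m\big)^2.$$
Then $\frac1{64}V\leq\Var\|G\|_p\leq74\,V$.
\end{propB}

This formula also explains the two transitions in Theorem~A. The $q$-th moment of $|g|$ is produced by values
of $|g|$ near $\sqrt q$. The quantity $V$ involves the $2p$-th moment truncated at $m$, while $m$ itself
is determined by the truncated $p$-th moment. The transitions occur when first $\sqrt{2p}$, and then $\sqrt p$, passes $m$.

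\bigskip

Let us compare the argument with earlier ones. The upper bound in \cite{LT} is obtained by truncating
the coordinates of $G$, estimating the truncation error, and applying Talagrand's $L_1$--$L_2$
inequality to what remains. This requires sharp bounds for negative moments of the truncated norm, which are deduced from
lower deviation inequalities for order statistics. For bounded $p$ and for large $p$, results of \cite{PVZ} are invoked.
Later, Tanguy \cite{Tanguy} approached the upper bounds of \cite{PVZ} through a weighted Poincar\'e inequality,
and Fresen \cite{Fresen} gave other methods for concentration inequalities of the type proved in \cite{PVZ}.
We are not aware of another proof of the whole of Theorem~A.

Instead of truncating the coordinates from above, we truncate \emph{the norm from below}, at its median.
By log-concavity, this changes the variance by at most a constant factor.
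After the truncation, deleting the coordinate $g_i$ changes the function by at most $(m^p+|g_i|^p)^{1/p}-m$,
whatever the other coordinates are, and the Efron--Stein inequality gives the upper bound at once.
The lower bound comes from projecting onto sums of functions of single coordinates.

The individual devices have precedents. Controlling the lower tail of a convex function by a tangent line
at the median is an idea of Paouris and Valettas (\cite{PV1} and \cite[Section~5]{PV2}), and Lemma~\ref{l:half}
is a second moment version of their argument. The Efron--Stein inequality was applied to Gaussian maxima by
Boucheron and Thomas \cite{BT}, and to functions cut off at quantiles in \cite[Chapter~3]{BLM}.
The projection is that of H\'ajek \cite{Hajek}; the lower bounds of \cite{PVZ,LT} use a related orthogonality argument.
Our contribution is the observation that, for $\ell_p^n$--norms, these devices lead to the same
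one-dimensional integral from above and from below.

Section~\ref{s:prelim} contains the two classical theorems that we use and the one-dimensional Gaussian estimates.
The two halves of Proposition~B are proved in Sections~\ref{s:upper} and~\ref{s:lower},
and Theorem~A is deduced in Section~\ref{s:proofA}.

\section{Preliminaries}\label{s:prelim}

We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$. Further, $t_+:=\max(t,0)$, and $\chi_A$ is the indicator
of an event $A$. Until the last paragraph of the note, $1\leq p<\infty$, and
$$Z:=\|G\|_p,\qquad R_i:=\Big(\sum_{j\neq i}|g_j|^p\Big)^{1/p},\qquad F(t):=\Prob\{Z\leq t\}.$$
The function $F$ is continuous, and the median $m>0$ of $Z$ satisfies $F(m)=1/2$.

\begin{theor}[{Efron--Stein inequality \cite{ES}; see \cite[Theorem~3.1]{BLM}}]\label{t:ES}
Let $Y,Y_1,\dots,Y_n$ be square integrable functions of $n$ independent random variables, where $Y_i$
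does not depend on the $i$-th variable. Then $\Var\, Y\leq\sum_{i=1}^n\E(Y-Y_i)^2$.
\end{theor}

\begin{theor}[Pr\'ekopa \cite{Prekopa}]\label{t:prekopa}
If $f(t,x)$ is log-concave on $\R\times\R^n$ and integrable in $x$, then $t\mapsto\int_{\R^n}f(t,x)\,dx$ is log-concave.
\end{theor}

Taking $f(t,x)=\chi_{\{\|x\|_p\leq t\}}e^{-\|x\|_2^2/2}$, we see that $F$ is log-concave.

For $r\geq0$ and $x\in\R$, define
\begin{equation}\label{eq:Delta}
\Delta(r,x):=(r^p+|x|^p)^{1/p}-r=\frac1p\int_0^{|x|^p}(r^p+t)^{1/p-1}\,dt,
\end{equation}
so that $Z=R_i+\Delta(R_i,g_i)$ and $V=n\,\E\Delta(m,g)^2$. As a function of $x$, $\Delta$ is even, convex,
$1$--Lipschitz, and vanishes at zero. The exponent in the integral lies in $(-1,0]$. Therefore $\Delta$
is non-increasing in $r$, and
\begin{equation}\label{eq:stable}
\Delta(r,x)\simeq\Delta(s,x)\quad\mbox{whenever}\quad r^p\simeq s^p.
\end{equation}
Moreover, for $r>0$,
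\begin{equation}\label{eq:shape}
\Delta(r,x)\simeq\frac rp\min\Big(1,\frac{|x|}{r}\Big)^p+(|x|-r)_+.
\end{equation}
Indeed, for $|x|\leq r$ this follows from $\frac t{2p}\leq(1+t)^{1/p}-1\leq\frac tp$, $t\in[0,1]$.
For $|x|>r$, the value $\Delta(r,x)$ lies between the maximum and the sum of the two numbers $\Delta(r,r)\simeq r/p$ and $|x|-r$.

\subsection{Truncated moments of a Gaussian variable}

For $r>0$ and $q\geq1$, set
$$\tau(r):=\Prob\{|g|>r\},\qquad h_q(r):=\E\min\Big(1,\frac{|g|}{r}\Big)^q.$$
Note that $h_q(r)\geq\tau(r)$ and that $h_q(r)$ is non-increasing in both $q$ and $r$.
For $r\geq1$ and $k=0,2$ we have $\int_0^\infty t^ke^{-rt-t^2/2}\,dt\simeq r^{-k-1}$, which gives the familiar relations
\begin{equation}\label{eq:tail}
\tau(r)\simeq\frac{e^{-r^2/2}}{r},\qquad \E(|g|-r)_+^2\simeq\frac{\tau(r)}{r^2},\qquad r\geq1.
\end{equation}
The next lemma is a standard estimate of an incomplete gamma function. A version of it is also used in \cite[Section~2.1]{LT}.

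\begin{lemma}\label{l:moments}
Let $q,r\geq1$.
\begin{itemize}
\item[(i)] If $q\geq r^2-r$, then $\displaystyle h_q(r)\simeq\frac{q\,\tau(r)}{q-r^2+2r}$.
\item[(ii)] If $q\leq r^2$, then $h_q(r)\simeq(q/e)^{q/2}\,r^{-q}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $b:=(q-r^2+2r)/r\geq1$ and $u(x):=q\log(x/r)-x^2/2$. Since $u'(r)=b-2$ and $u''\leq-1$,
$$u(r-t)\leq u(r)-(b-2)t-t^2/2\leq u(r)+2-bt,\qquad 0\leq t<r.$$
On the interval $r-\frac1{2b}\leq x\leq r$ we have $x\geq r/2$ and $x^2\geq r^2-r$. Hence $u'(x)=(q-x^2)/x\leq2b$,
and so $u(x)\geq u(r)-1$, on this interval. Together, the two bounds give
$\int_0^re^{u(x)}\,dx\simeq e^{-r^2/2}/b$. By \eqref{eq:tail},
$$h_q(r)=\tau(r)+\sqrt{\frac2\pi}\int_0^re^{u(x)}\,dx\simeq\tau(r)\Big(1+\frac rb\Big)=\frac{(q+2r)\,\tau(r)}{q-r^2+2r}.$$
Finally, $q+2r\simeq q$, because $r\leq q/r+1\leq2q$.

(ii) The quantity $r^qh_q(r)=\E\min(r,|g|)^q$ increases with $r$. At $r=\sqrt q$ it is of order $(q/e)^{q/2}$ by (i)
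and \eqref{eq:tail}. Its limit at infinity, $\E|g|^q=\pi^{-1/2}2^{q/2}\Gamma(\frac{q+1}2)$, has the same order by Stirling's formula.
\end{proof}

\section{Upper bound for the variance}\label{s:upper}

Applied to $Z$ itself, Theorem~\ref{t:ES} gives the bound $n\,\E\Delta(R_1,g_1)^2$. To compare this with $V$,
one would have to estimate how far $R_1$ can fall below $m$, which is the role of the negative moments in \cite{PVZ,LT}.
The following lemma allows us to discard all values below the median.

\begin{lemma}\label{l:half}
Let $Y:=(Z-m)_+$. Then $\Var\, Z\leq74\,\Var\, Y$.
\end{lemma}
\begin{proof}
The concave function $\log F$ has a supporting line at $m$. Thus there is $\lambda$ such that
$$F(m+t)\leq\tfrac12e^{\lambda t}\quad\mbox{for all }t\in\R,$$
and $\lambda>0$ since $F$ tends to $1$ at infinity. To the left of the median, this gives
$$\E(m-Z)_+^2=\int_0^\infty2tF(m-t)\,dt\leq\lambda^{-2}.$$
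To the right, it gives $\Prob\{Y>\frac1{3\lambda}\}\geq1-\frac12e^{1/3}\geq\frac14$, whence $\lambda^{-2}\leq36\,\E Y^2$. Therefore
$$\Var\, Z\leq\E(Z-m)^2\leq37\,\E Y^2.$$
Since $\Prob\{Y>0\}=1/2$, the Cauchy--Schwarz inequality yields $(\E Y)^2\leq\frac12\E Y^2$, that is, $\E Y^2\leq2\,\Var\, Y$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~B]
Let $Y_i:=(R_i-m)_+$ and $r_i:=\max(R_i,m)$. Both $Z$ and $m$ are at most $(r_i^p+|g_i|^p)^{1/p}$, so
$$0\leq Y-Y_i=\max(Z,m)-r_i\leq\Delta(r_i,g_i)\leq\Delta(m,g_i).$$
Theorem~\ref{t:ES} gives $\Var\, Y\leq V$, and Lemma~\ref{l:half} gives $\Var\, Z\leq 74\,V$.
\end{proof}

\section{Lower bound for the variance}\label{s:lower}

Here we keep only the part of $Z$ which is additive in the coordinates.

\begin{proof}[Proof of the lower bound in Proposition~B]
Let $\varphi(x):=\E\Delta(R_1,x)$, so that $\E(Z\,|\,g_i)=\E R_i+\varphi(g_i)$.
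The variables $\E(Z\,|\,g_i)-\E Z$ are the projections of $Z-\E Z$ onto mutually orthogonal subspaces of $L_2$
(the centered functions of $g_i$). By Bessel's inequality,
$$\Var\, Z\geq n\,\Var\,\varphi(g).$$
Since $R_1\leq Z$, we have $\Prob\{R_1\leq m\}\geq1/2$, and the monotonicity of $\Delta$ gives $\varphi(x)\geq\frac12\Delta(m,x)$.
It is therefore enough to check that $\Var\,\varphi(g)\geq\frac1{16}\E\varphi(g)^2$.

The function $\varphi$ is even and convex, and $\varphi(0)=0$. Hence it is non-decreasing in $|x|$, and $\varphi(y)\leq\varphi(x)/2$ whenever $|y|\leq|x|/2$.
Let $g'$ be an independent copy of $g$. The density of $|g'|$ is non-increasing, so
$\Prob\{|g'|\leq t/2\}\geq\frac12\Prob\{|g'|\leq t\}$ for all $t\geq0$. Consequently,
\begin{align*}
\Var\,\varphi(g)&=\E\big[(\varphi(g)-\varphi(g'))^2\chi_{\{|g'|\leq|g|\}}\big]
\geq\tfrac14\E\big[\varphi(g)^2\chi_{\{|g'|\leq|g|/2\}}\big]\\
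&\geq\tfrac18\E\big[\varphi(g)^2\chi_{\{|g'|\leq|g|\}}\big]
=\tfrac1{16}\E\max\big(\varphi(g),\varphi(g')\big)^2\geq\tfrac1{16}\E\varphi(g)^2.\qedhere
\end{align*}
\end{proof}

\begin{rem}
Sections~\ref{s:upper} and~\ref{s:lower} use only that the coordinates are independent and have even log-concave densities.
For any such vector $X$, the same proof (with a separate function $\varphi$ for each coordinate) gives Proposition~B with
$V=\sum_{i=1}^n\E\Delta(m,X_i)^2$, where $m$ is the median of $\|X\|_p$.
\end{rem}

\section{Proof of Theorem~A}\label{s:proofA}

Combining Proposition~B with \eqref{eq:stable}, \eqref{eq:shape} and \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:main}
\Var\|G\|_p\simeq n\Big(\frac{r^2}{p^2}\,h_{2p}(r)+\frac{\tau(r)}{r^2}\Big)\qquad\mbox{whenever $r\geq1$ and $r^p\simeq m^p$.}
\end{equation}
It remains to locate the median and to substitute.

\begin{lemma}\label{l:median}
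We have $m\geq\xi$ and $\frac12\leq n\,h_p(m)\leq4$.
\end{lemma}
\begin{proof}
The first claim follows from $F(\xi)\leq(1-\frac1n)^n<\frac12$. For the second, let
$W:=\sum_{i=1}^n\min(1,|g_i|/m)^p$ and $\mu:=\E W=n\,h_p(m)$.
The events $\{W<1\}$ and $\{Z<m\}$ coincide, so $\Prob\{W<1\}=\Prob\{W\geq1\}=\frac12$. In particular, $\mu\geq\frac12$.
The summands of $W$ are independent and take values in $[0,1]$, whence $\Var\, W\leq\mu$.
If $\mu>1$, then $\frac12(\mu-1)^2\leq\Var\, W\leq\mu$, which forces $\mu\leq4$.
\end{proof}

From now on $n$ is large. By \eqref{eq:tail}, $\xi e^{\xi^2/2}\simeq n$, and therefore $p_0\leq\xi^2\leq2\log n$.

\medskip

\underline{The case $1\leq p\leq\xi^2$.}
As in \cite{LT}, put $M:=n^{1/p}\sqrt{p/e}$. Since $p\leq\xi^2\leq m^2$, Lemmas~\ref{l:moments}(ii) and~\ref{l:median} give
$m^p\simeq n(p/e)^{p/2}=M^p$. Also, $M^2\geq p$, because $p\leq2\log n$. We may thus take $r=M$ in \eqref{eq:main},
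and the second term there does not exceed the first. Hence
\begin{equation}\label{eq:smallp}
\Var\|G\|_p\simeq\frac{nM^2}{p^2}\,h_{2p}(M).
\end{equation}
By the definition of $p_0$, we have $M^2=2p\,(2e)^{(p_0-p)/p}$.

If $p\leq p_0$, then $2p\leq M^2$, and Lemma~\ref{l:moments}(ii) gives $h_{2p}(M)\simeq(2p/e)^pM^{-2p}=2^p/n^2$.
So \eqref{eq:smallp} becomes $\Var\|G\|_p\simeq\frac{2^p}{p}n^{2/p-1}$.

If $p_0\leq p\leq\xi^2$, then $p\leq M^2\leq2p$, so that $M^2\simeq p\simeq\log n$. As $1-(2e)^{-t}\simeq t$ for $t\in[0,1]$,
we also have $2p-M^2\simeq p-p_0$. Now \eqref{eq:smallp}, Lemma~\ref{l:moments}(i) and \eqref{eq:tail} give
$$\Var\|G\|_p\simeq\frac{n\,e^{-M^2/2}}{M\,(2M+2p-M^2)}
\simeq\frac{n\exp\big(-\frac p{2e}n^{2/p}\big)}{\sqrt{\log n}\,\big(\sqrt{\log n}+p-p_0\big)}.$$

\medskip

\underline{The case $\xi^2\leq p<\infty$.}
Let $s:=\sqrt{\xi^2+\xi}$. By Lemma~\ref{l:moments}(i) and \eqref{eq:tail},
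$$n\,h_p(s)\leq n\,h_{\xi^2}(s)\lesssim n\,\xi\,\tau(s)\simeq\xi e^{-\xi/2}.$$
The right-hand side tends to zero as $n\to\infty$, so Lemma~\ref{l:median} shows that $\xi\leq m\leq s$.
It follows that $m^2\simeq\log n$, and that every $q\geq\xi^2$ satisfies $q\geq m^2-m$ and $q-m^2+2m\simeq q-\xi^2+\xi$.
Applying Lemma~\ref{l:median}, and Lemma~\ref{l:moments}(i) with $q=p$ and $q=2p$, we get
$$\frac1n\simeq h_p(m)\simeq\frac{p\,\tau(m)}{p-\xi^2+\xi},\qquad h_{2p}(m)\simeq\tau(m).$$
Since $m^2\lesssim p$, relation \eqref{eq:main} with $r=m$ yields
$$\Var\|G\|_p\simeq\frac{n\,\tau(m)}{m^2}\simeq\frac1{\log n}\Big(1-\frac{\xi^2-\xi}{p}\Big).$$

\medskip

\underline{The case $p=\infty$.}
Neither the constants in the last estimate nor the required size of $n$ depend on $p$. Since $\|G\|_p\leq\|G\|_1$, we may let $p\to\infty$
by dominated convergence. The proof of Theorem~A is complete.\qed

\end{document}
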